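\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Col}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Oboz}{Notation}
\newtheorem{Zam}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\YF}{\mathbb{YF}}
\renewcommand{\labelenumi}{\arabic{enumi}$)$}

\title{Ergodic decomposition of the clone measures on the Young--Fibonacci graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\newpage

\section{Introduction}

A finite word in the digits $1$ and $2$ is called a Fibonacci word, and the sum of its digits is called its rank. The name reflects the fact that the words of each rank are counted by a Fibonacci number.

These words are the vertices of a graded graph with the empty word at the bottom. One moves up from a word in one of two ways:
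\begin{enumerate}
\item by writing a $1$ at any place that has only twos to its left;
\item by turning the first $1$ of the word, if there is one, into a $2$.
\end{enumerate}
This is the Young--Fibonacci graph of Richard Stanley \cite{St} and Sergey Fomin \cite{Fo}. Like the Young graph, it is the Hasse diagram of a $1$-differential modular lattice. Soichi Okada \cite{Ok} found the analogues of the symmetric group algebras and of the Schur functions for it. The latter are known as clone Schur functions.

Nonnegative harmonic functions on a graded graph are the same thing as central measures on its path space; see the survey of Anatoly Vershik \cite{Ver}. There are two basic problems about them. The first is to list the ergodic measures. The second is to decompose the natural non-ergodic measures into ergodic ones. For the Young graph the second problem is the subject of harmonic analysis on the infinite symmetric group \cite{KOV}.

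For the Young--Fibonacci graph the first problem is solved. Frederick Goodman and Sergei Kerov \cite{GK} showed that the Martin boundary consists of the Plancherel measure and of measures indexed by pairs $(w,\beta)$, where $w$ is an infinite word with few twos and $\beta\in(0,1]$. Alexander Gnedin and Kerov \cite{GnK} proved that the Plancherel measure is ergodic. Ivan Bochkov and Vsevolod Evtushevsky \cite{BE1,E2,BE} proved the same for all the other points.

The second problem was raised by Leonid Petrov and Jeanne Scott \cite{PS}. A positive specialization of the clone Schur functions, given by two sequences $(x_n)$ and $(y_n)$, defines a central measure. In contrast with the Young graph, this measure is usually not ergodic. Petrov and Scott name its decomposition as one of the questions that motivated their work. They divide the positive specializations into a divergent and a convergent type, and they find the decomposition for the convergent type under an additional summability condition. For their two main examples, the Charlier and the shifted Plancherel specializations, they prove scaling limits for the leading runs of digits. As far as we know, the decomposition has remained open in general.

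The aim of this paper is to find it for every positive specialization. We first show (Theorem \ref{param}) that each positive clone measure comes from exactly one specialization of the form
$$x_n=n+\gamma_{n-1},\qquad y_n=n+\gamma_n,\qquad 0\le\gamma_0\le\gamma_1\le\ldots$$
Put $\gamma=\lim\gamma_n$. The case $\gamma=0$ is the Plancherel measure. The main result, Theorem \ref{main}, says that in all other cases the coordinates $w$ and $\beta$ of the random ergodic component are independent. The law of $\beta$ is $\gamma\beta^{\gamma-1}d\beta$, or the unit mass at $1$ if $\gamma=\infty$. The law of $w$ is given by a closed formula. Corollary \ref{c1} deduces that exactly three kinds of decomposition occur, and that the Plancherel measure is the only ergodic positive clone measure. Corollary \ref{c2} is a by-product of Theorem \ref{param}. It answers, for determinate moment problems, another question from \cite{PS}: whether the orthogonal polynomials attached to a positive specialization can have a continuous measure.

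The method comes from \cite[Lemma 1]{BE1}. There it is observed that a path can change a suffix $u$ of its current word only when nothing but twos stands in front of that suffix, and this gives an upper bound for the measure of the paths that lose $u$. We count the passages in both directions, with a weight that records $\beta$. The bound then becomes an identity, Lemma \ref{inversion}, which recovers the decomposition of an arbitrary central measure from the values of its harmonic function. For clone measures the series in this identity can be analysed completely.

\newpage

\section{Preparation for the proof of the main Theorem}

\begin{Oboz}
Let $\YF$ be the set of Fibonacci words, $\varnothing$ the empty word, $|v|$ the rank of $v$, and $\YF_n$ the set of words of rank $n$. We write $u\nearrow v$ if an edge leads up from $u$ to $v$. The number of upward paths from $u$ to $v$ is $d(u,v)$, and $d(v):=d(\varnothing,v)$.
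\end{Oboz}

\begin{Zam}\label{edges}
We use the edges only through the following recursive description.
\begin{itemize}
\item The upper neighbours of $u$ are $1u$ and the words $2u'$ with $u'\nearrow u$.
\item The only lower neighbour of $1u$ is $u$.
\item The lower neighbours of $2u$ are the upper neighbours of $u$.
\end{itemize}
It follows by induction that
\begin{equation}\label{dim}
d(1u)=d(u),\qquad d(2u)=\sum_{v:\,u\nearrow v}d(v)=(|u|+1)\,d(u).
\end{equation}
\end{Zam}

\begin{Oboz}
Let $\YF_\infty$ be the set of words in $1$ and $2$ that are infinite to the left. For $u\in\YF$, let $[u]$ be the set of finite and infinite words that end in $u$. For a finite or infinite word $v$ put
$$G(v):=\{|u|+1:\ v\in[2u]\},\qquad \pi(v):=\prod_{g\in G(v),\ g>1}\Big(1-\frac1g\Big).$$
The elements of $G(v)$ are the \emph{positions} of the twos of $v$. No two of them are consecutive. Finally,
$$\YF_\infty^+:=\{w\in\YF_\infty:\ \pi(w)>0\}=\Big\{w\in\YF_\infty:\ \sum_{g\in G(w)}\frac1g<\infty\Big\}.$$
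\end{Oboz}

\begin{Def}
A function $\varphi:\YF\to\mathbb R$ is \emph{harmonic} if $\varphi(\varnothing)=1$ and $\varphi(u)=\sum_{v:\,u\nearrow v}\varphi(v)$ for all $u$. A nonnegative harmonic function defines a \emph{central measure}. This is the law of the random infinite path $\varnothing=W_0\nearrow W_1\nearrow\ldots$ that begins with any given path to $v$ with probability $\varphi(v)$. Thus $W_n$ has the distribution
$$M(v):=d(v)\varphi(v),\qquad v\in\YF_n.$$
\end{Def}

\begin{Def}
Let $\Omega:=\{P\}\sqcup\big(\YF_\infty^+\times(0,1]\big)$. Let $v_n\in\YF$ and $|v_n|\to\infty$. We write $v_n\to P$ if $\pi(v_n)\to0$. We write $v_n\to(w,\beta)$ if $v_n\to w$ digit by digit from the right and $\pi(v_n)\to\beta\pi(w)$.
\end{Def}

\begin{theorem}[{\cite[Theorem 3.2 and \S8]{GK}; \cite{GnK}; \cite{BE1,E2,BE}}]\label{boundary}
There are pairwise distinct nonnegative harmonic functions $\varphi_\omega$, $\omega\in\Omega$, with $\varphi_P(v)=d(v)/|v|!$, that have the following properties.
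\begin{enumerate}
\item Let $|v_n|\to\infty$. The ratios $d(u,v_n)/d(v_n)$ converge for all $u\in\YF$ if and only if $v_n\to\omega$ for some $\omega\in\Omega$. Their limits are then $\varphi_\omega(u)$.
\item The $\varphi_\omega$ are exactly the extreme nonnegative harmonic functions. Every nonnegative harmonic $\varphi$ equals $\int_\Omega\varphi_\omega\,\nu(d\omega)$ for a unique probability measure $\nu$.
\end{enumerate}
\end{theorem}

We call $\nu$ the \emph{spectral measure} of $\varphi$.

\begin{Zam}\label{limit}
For fixed $u$, the sequence $d(u,W_n)/d(W_n)$, $n\ge|u|$, is a bounded reverse martingale with mean $\varphi(u)$. By Theorem \ref{boundary}, the words $W_n$ therefore converge almost surely to a random point of $\Omega$, and the law of this point is $\nu$.
\end{Zam}

\begin{Def}
Let $\kappa_1,\kappa_2,\ldots$ be real numbers. The \emph{clone function} with these coefficients is the harmonic function that satisfies
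\begin{equation}\label{clone}
\varphi(2u)=\kappa_{|u|+1}\,\varphi(u)\qquad\text{for all }u\in\YF.
\end{equation}
It exists and is unique, because harmonicity at $u$ determines $\varphi(1u)$. It is called \emph{positive} if all its values are strictly positive.
\end{Def}

\begin{Zam}
These are the functions studied in \cite{PS}. Indeed, let $x_n,y_n>0$. The clone Schur functions satisfy $s_{2u}(x|y)=y_{|u|+1}s_u(x|y)$, and $s_v(x|y)/(x_1\cdots x_{|v|})$ is harmonic. So it is the clone function with
$$\kappa_n=\frac{y_n}{x_nx_{n+1}}.$$
The specialization $(x,y)$ is called \emph{Fibonacci positive} when this function is positive.
\end{Zam}

\begin{Prop}\label{rec}
Let $\varphi$ be a clone function and $v\in\YF_n$. Then $\varphi(1)=1$ and
$$\varphi(11v)=\varphi(1v)-\kappa_{n+1}\varphi(v),\qquad \varphi(12v)=(\kappa_{n+1}-\kappa_{n+2})\varphi(v).$$
\end{Prop}

\begin{proof}
Harmonicity at a nonempty word $z$ reads $\varphi(1z)=\varphi(z)-\kappa_{|z|}\sum_{z'\nearrow z}\varphi(z')$. By Remark \ref{edges}, the last sum equals $\varphi(v)$ both for $z=1v$ and for $z=2v$.
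\end{proof}

\begin{Zam}\label{regen}
Let $\varphi$ be a positive clone function. By \eqref{dim}, \eqref{clone} and Proposition \ref{rec}, the ratio $M(1^k2u)/M(u)$ depends only on $k$ and $|u|$. Summing over all $u$ of rank $m$ shows that this ratio is the probability that $W_{m+k+2}$ begins with $1^k2$. In particular, $W_{n+1}$ begins with $2$ with probability $n\kappa_n$.
\end{Zam}

\begin{Oboz}\label{eps}
Let $\epsilon_0,\epsilon_1,\ldots$ be nonnegative real numbers. Put
$$\gamma_n:=\epsilon_0+\ldots+\epsilon_n,\qquad\gamma:=\lim_{n\to\infty}\gamma_n\in[0,\infty],\qquad p_n:=\frac1{n+1+\gamma_n}.$$
Let $\varphi^\epsilon$ be the clone function with coefficients
$$\kappa_n=p_{n-1}(1-p_n)=\frac{n+\gamma_n}{(n+\gamma_{n-1})(n+1+\gamma_n)},$$
and put $h(v):=\varphi^\epsilon(1v)-p_{|v|}\varphi^\epsilon(v)$.
\end{Oboz}

\begin{Prop}\label{hrec}
Let $\varphi=\varphi^\epsilon$. Then $\kappa_n-p_n=p_{n-1}p_n\epsilon_n$ for $n\ge1$, so that $p_n\le\kappa_n\le p_{n-1}$. Moreover, $h(\varnothing)=\epsilon_0p_0$, and for $v\in\YF_n$
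$$h(1v)=(1-p_{n+1})h(v),\qquad h(2v)=(1-p_{n+2})\,p_np_{n+1}\epsilon_{n+1}\,\varphi(v).$$
Consequently $\varphi>0$ and $h\ge0$.
\end{Prop}

\begin{proof}
We have $\kappa_n-p_n=p_{n-1}p_n(1/p_n-1-1/p_{n-1})=p_{n-1}p_n\epsilon_n$ and $h(\varnothing)=1-p_0=\epsilon_0p_0$. By Proposition \ref{rec},
\begin{align*}
h(1v)&=(1-p_{n+1})\varphi(1v)-\kappa_{n+1}\varphi(v)=(1-p_{n+1})h(v),\\
h(2v)&=\big((1-p_{n+2})\kappa_{n+1}-\kappa_{n+2}\big)\varphi(v)=(1-p_{n+2})(\kappa_{n+1}-p_{n+1})\varphi(v).
\end{align*}
The signs follow by induction on the rank, using \eqref{clone} and $\varphi(1v)=p_n\varphi(v)+h(v)$.
\end{proof}

\begin{theorem}\label{param}
The map $\epsilon\mapsto\varphi^\epsilon$ is a bijection from the set of sequences of nonnegative real numbers onto the set of positive clone functions.
\end{theorem}

\begin{proof}
Each $\varphi^\epsilon$ is positive by Proposition \ref{hrec}.

Conversely, let $\varphi$ be a positive clone function. Then all $\kappa_n$ are positive. Call a sequence $(r_n)_{n\ge l}$ \emph{admissible} if $r_n>0$ and $r_n(1-r_{n+1})=\kappa_{n+1}$ for all $n\ge l$. This forces $r_n<1$ for $n>l$. By Proposition \ref{rec}, every word $v$ of rank $l$ gives an admissible sequence
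$$r_n=\varphi(1^{n-l+1}v)/\varphi(1^{n-l}v),\qquad n\ge l.$$

For $L\ge1$ put $p_L^{(L)}=0$ and $p_n^{(L)}=\kappa_{n+1}/(1-p_{n+1}^{(L)})$ for $n=L-1,\ldots,0$. The map $t\mapsto\kappa_{n+1}/(1-t)$ increases on $[0,1)$. So downward induction gives $0\le p_n^{(L)}\le r_n$ for $l\le n\le L$ and every admissible sequence. The sequence given by $v=\varnothing$ shows in particular that all these numbers are defined. The same induction shows that $p_n^{(L)}$ increases with $L$. The limit $(p_n)_{n\ge0}$ is thus admissible, and it lies below every admissible sequence.

Taking $v=\varnothing$ we get $p_0\le1$. Taking $v=2u$ with $|u|=m$ we get
$$p_{m+2}\le\frac{\varphi(12u)}{\varphi(2u)}=1-\frac{\kappa_{m+2}}{\kappa_{m+1}}.$$
Since $\kappa_{m+2}=p_{m+1}(1-p_{m+2})$, this means $p_{m+1}\le\kappa_{m+1}=p_m(1-p_{m+1})$. Therefore the numbers
$$\epsilon_0:=\frac1{p_0}-1,\qquad\epsilon_{m+1}:=\frac1{p_{m+1}}-\frac1{p_m}-1$$
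are nonnegative, and $\varphi=\varphi^\epsilon$.

Finally, suppose that $\varphi^\epsilon=\varphi^{\epsilon'}$. The corresponding sequences $p$ and $p'$ give the same $\kappa$, so
$$|p_n-p_n'|=\frac{p_n}{1-p'_{n+1}}\,|p_{n+1}-p'_{n+1}|\le\frac2{n+1}\,|p_{n+1}-p'_{n+1}|.$$
Iteration gives $p=p'$, and hence $\epsilon=\epsilon'$.
\end{proof}

\begin{Zam}
The sequences with $\epsilon_0=0$ give the divergent type of \cite{PS}, where the same parameters $\epsilon_1,\epsilon_2,\ldots$ are used. The convergent type is described there by a system of inequalities between infinite series. Theorem \ref{param} shows that it is simply the case $\epsilon_0>0$.
\end{Zam}

\begin{Oboz}
For $\varphi=\varphi^\epsilon$, $m\ge0$ and $s\in[0,1)$ put
$$J_m(s):=\kappa_{m+1}\sum_{k=0}^\infty\ \prod_{i=1}^k(m+2i-s)\,\kappa_{m+2i+1},\qquad J_m:=J_m(0).$$
All terms are positive. Separating the first one gives
\begin{equation}\label{Jrec}
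J_m(s)=\kappa_{m+1}\big(1+(m+2-s)J_{m+2}(s)\big).
\end{equation}
\end{Oboz}

\begin{Prop}\label{J}
Let $\gamma>0$ and $s\in[0,1)$. Then:
\begin{enumerate}
\item $\gamma=\lim_{n\to\infty}(1/\kappa_n-n-1)$;
\item all $J_m(s)$ are finite, and $J_m(s)\to1/(\gamma+s)$ as $m\to\infty$, where $1/\infty=0$;
\item $J_m\le1/(\gamma_m-1)$ whenever $\gamma_m>1$.
\end{enumerate}
\end{Prop}

\begin{proof}
A direct computation gives
$$c_n:=\frac1{\kappa_n}-n-1=\gamma_{n-1}-\frac{\epsilon_n}{n+\gamma_n}.$$
Hence $\gamma_{n-1}-1\le c_n\le\gamma$ and $c_n\to\gamma$, whether $\gamma$ is finite or not.

Replace every $\kappa_n$ in the series $J_m(s)$ by $1/(n+1+c)$, where $c>0$. Its $k$-th term becomes
$$\frac{R_k}{m+2k+2+c}=\frac{R_k-R_{k+1}}{c+s},\qquad\text{where }R_k:=\prod_{i=1}^k\frac{m+2i-s}{m+2i+c}.$$
Since $R_k\to0$, the new series sums to $1/(c+s)$.

The series $J_m(s)$ is increasing in each $\kappa_n$ and involves only indices $n>m$. So $J_m(s)\ge1/(\gamma+s)$, and $J_m(s)\le1/(c+s)$ as soon as $c_n\ge c$ for all $n>m$. Any $c\in(0,\gamma)$ will do for large $m$, which gives the limit. Finiteness for the remaining $m$ follows from \eqref{Jrec}. The choice $c=\gamma_m-1$ gives the last assertion.
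\end{proof}

\begin{Oboz}
Let $\gamma>0$, and let $n_0$ be the first index with $\epsilon_{n_0}>0$. For $n\ge1$ put
$$b_n:=\frac{n\,\epsilon_n}{\gamma_n\,(n+\gamma_{n-1})}\in[0,1],\qquad H_n:=\sum_{v\in\YF_n}d(v)h(v),$$
with the convention that $b_n=0$ for $n<n_0$.
\end{Oboz}

\begin{Prop}\label{N}
For $n\ge1$,
\begin{equation}\label{H}
H_n=(1-p_n)p_{n-1}\gamma_{n-1}\le1,\qquad(1-p_{n+1})H_n=(1-b_n)H_{n+1}.
\end{equation}
For $m>n_0$ the formula $N_m(v):=d(v)h(v)/H_m$ defines a probability measure on $\YF_m$. Its values are
$$N_m(1^m)=\prod_{i=1}^{m-1}(1-b_i),\qquad N_m(1^{m-n-1}2u)=M(u)\,b_n\prod_{i=n+1}^{m-1}(1-b_i),$$
where $1\le n<m$ and $u\in\YF_{n-1}$.
\end{Prop}

\begin{proof}
By Remark \ref{regen}, $\sum_{v\in\YF_n}d(v)\varphi(1v)=1-n\kappa_n$. Therefore
$$H_n=1-n\kappa_n-p_n=(1-p_n)(1-np_{n-1})=(1-p_n)p_{n-1}\gamma_{n-1}.$$
This is positive for $n>n_0$. For $v\in\YF_n$ and $u\in\YF_{n-1}$, Proposition \ref{hrec} now gives
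$$d(1v)h(1v)=(1-p_{n+1})\,d(v)h(v),\qquad d(2u)h(2u)=b_nH_{n+1}M(u).$$
Summing over $\YF_{n+1}$ gives the second identity in \eqref{H}. By that identity, each further $1$ written in front of a word of rank $i$ multiplies its share of the total by $1-b_i$. The stated values follow by induction, starting from $d(1)h(1)=H_1$ or from $d(2u)h(2u)=b_nH_{n+1}M(u)$.
\end{proof}

\newpage

\section{Proof of the main Theorem}

\begin{Oboz}
For $0<\gamma<\infty$ let $\lambda_\gamma$ be the probability measure $\gamma\beta^{\gamma-1}d\beta$ on $(0,1]$. Let $\lambda_\infty$ be the unit mass at $1$.
\end{Oboz}

\begin{theorem}\label{main}
Let $\varphi=\varphi^\epsilon$ be a positive clone function with spectral measure $\nu$. If $\gamma=0$, then $\nu$ is the unit mass at $P$. If $\gamma>0$, then the following hold.
\begin{enumerate}
\item $\nu(\{P\})=0$, and $\nu=\eta\otimes\lambda_\gamma$ for a probability measure $\eta$ on $\YF_\infty^+$.
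\item For every word $u$ of rank $m\ge1$,
$$\eta([u])=d(u)\Big((1+mJ_m)\,\varphi(u)-J_{m-1}\sum_{u'\nearrow u}\varphi(u')\Big).$$
In particular, for every word $u$ of rank $m\ge0$,
$$\eta([2u])=(m+1)(J_m-J_{m+1})\,M(u).$$
\item The words with finitely many twos have the masses
$$\eta(\{1^\infty\})=\prod_{i\ge1}(1-b_i),\qquad\eta(\{1^\infty2u\})=M(u)\,b_{|u|+1}\prod_{i>|u|+1}(1-b_i).$$
\end{enumerate}
\end{theorem}

The first three lemmas hold for an arbitrary central measure.

\begin{Oboz}
For $m\ge0$, $s\in[0,1)$ and a finite or infinite word $v$ put
$$\Pi_m^s(v):=\prod_{g\in G(v),\ g>m}\Big(1-\frac sg\Big).$$
For a nonnegative harmonic function with spectral measure $\nu$, and for $u\in\YF_m$, put
$$\Phi_s(u):=\int_{\{(w,\beta):\ w\in[u]\}}\beta^s\,\Pi_m^s(w)\,d\nu.$$
The point $P$ does not belong to the domain of integration.
\end{Oboz}

\begin{Lemma}\label{defect}
Fix $u\in\YF_m$ and $s\in[0,1)$. For $v\in\YF$ put $D(v):=d(v)\Pi_m^s(v)$ if $v\in[u]$, and $D(v):=0$ otherwise. For $|v|>m$ put
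$$\Delta(v):=D(v)-\sum_{v'\nearrow v}D(v').$$
Then, for $k\ge1$ and $u'\nearrow u$,
$$\Delta(2^ku)=d(u)\prod_{i=0}^{k-1}(m+2i-s),\qquad\Delta(2^ku')=-d(u)\prod_{i=1}^{k-1}(m+2i-1-s),$$
and $\Delta$ vanishes at all other words of rank greater than $m$.
\end{Lemma}

\begin{proof}
On $\YF_m$ the function $D$ equals $d(u)$ at $u$ and zero elsewhere. If $|z|\ge m$, then by \eqref{dim}
$$D(1z)=D(z),\qquad D(2z)=(|z|+1-s)D(z).$$
If $|z|=m-1$, then $D(2z)=0$, because the only word of rank $m+1$ in $[u]$ is $1u$. We apply Remark \ref{edges} to a word $v$ of rank greater than $m$. There are four cases.
\begin{itemize}
\item[$1^\circ$] $v=1z$. Then $\Delta(v)=D(1z)-D(z)=0$.
\item[$2^\circ$] $v=2z$ with $|z|=m-1$. Then $D(v)=0$, and the lower neighbours of $v$ are the upper neighbours of $z$. So $\Delta(v)=-d(u)$ if $z\nearrow u$, and $\Delta(v)=0$ otherwise.
\item[$3^\circ$] $v=2z$ with $|z|=m$. The lower neighbours of $v$ are $1z$ and words $2z'$ with $|z'|=m-1$. So $\Delta(v)=(m+1-s)D(z)-D(z)=(m-s)D(z)$.
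\item[$4^\circ$] $v=2z$ with $|z|>m$. Then
$$\Delta(v)=(|z|+1-s)D(z)-D(z)-(|z|-s)\sum_{z'\nearrow z}D(z')=(|z|-s)\Delta(z).$$
\end{itemize}
Induction on the rank completes the proof.
\end{proof}

\begin{Lemma}\label{cont}
Let $m\ge0$ and $s\in(0,1)$. If $v_n\to P$, then $\Pi_m^s(v_n)\to0$. If $v_n\to(w,\beta)$, then $\Pi_m^s(v_n)\to\beta^s\,\Pi_m^s(w)$.
\end{Lemma}

\begin{proof}
For $g\ge2$ we have
$$0\le\log\Big(1-\frac sg\Big)-s\log\Big(1-\frac1g\Big)=\sum_{k\ge2}\frac{s-s^k}{kg^k}\le\frac1{g(g-1)}.$$
Let $L>m$ and $\pi_L(v):=\prod_{g\in G(v),\,g>L}(1-1/g)$. Summing over $g>L$ gives
\begin{equation}\label{compare}
\pi_L(v)^s\le\Pi_L^s(v)\le e^{1/L}\,\pi_L(v)^s.
\end{equation}
Since $\pi_L(v)\le L\pi(v)$ and $\Pi_m^s\le\Pi_L^s$, the first assertion follows.

Now let $v_n\to(w,\beta)$. For large $n$ the words $v_n$ and $w$ have the same twos in positions up to $L$. Hence $\pi_L(v_n)\to\beta\pi_L(w)$, and
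$$\frac{\Pi_m^s(v_n)}{\Pi_m^s(w)}=\frac{\Pi_L^s(v_n)}{\Pi_L^s(w)}$$
for large $n$. By \eqref{compare}, every limit point of this ratio lies between $e^{-1/L}\beta^s$ and $e^{1/L}\beta^s$. It remains to let $L\to\infty$.
\end{proof}

\begin{Lemma}[inversion formula]\label{inversion}
Let $\varphi$ be any nonnegative harmonic function, $u\in\YF_m$ and $s\in(0,1)$. Then
$$\frac{\Phi_s(u)}{d(u)}=\varphi(u)+\sum_{k=1}^\infty\bigg(\varphi(2^ku)\prod_{i=0}^{k-1}(m+2i-s)-\sum_{u'\nearrow u}\varphi(2^ku')\prod_{i=1}^{k-1}(m+2i-1-s)\bigg).$$
\end{Lemma}

\begin{proof}
With $D$ and $\Delta$ as in Lemma \ref{defect}, put
$$Z_n:=\sum_{v\in\YF_n}D(v)\varphi(v)=\mathbb E\big[\mathbf 1_{[u]}(W_n)\,\Pi_m^s(W_n)\big].$$
Then $Z_m=d(u)\varphi(u)$. By harmonicity, for $n>m$,
$$Z_n-Z_{n-1}=\sum_{v\in\YF_n}\Delta(v)\varphi(v).$$
The words $2^ku'$ and $2^ku$ have ranks $m+2k-1$ and $m+2k$. So by Lemma \ref{defect} the right-hand side of the formula, with the series cut off at $k=K$, equals $Z_{m+2K}/d(u)$. On the other hand, $Z_n\to\Phi_s(u)$ by Remark \ref{limit}, Lemma \ref{cont} and bounded convergence.
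\end{proof}

For the rest of this section $\varphi=\varphi^\epsilon$ and $\gamma>0$.

\begin{Prop}\label{Phi}
We have $\nu(\{P\})=0$. For $u\in\YF_m$ and $s\in[0,1)$,
\begin{align}
\Phi_s(u)&=d(u)\Big(\big(1+(m-s)J_m(s)\big)\varphi(u)-J_{m-1}(s)\sum_{u'\nearrow u}\varphi(u')\Big),\label{Phiu}\\
\Phi_s(2u)&=(m+1)\big(J_m(s)-J_{m+1}(s)\big)M(u).\label{Phi2u}
\end{align}
For $m=0$ the term with $J_{m-1}$ is absent.
\end{Prop}

\begin{proof}
Let $s>0$. By \eqref{clone},
$$\varphi(2^ku)=\varphi(u)\prod_{i=0}^{k-1}\kappa_{m+2i+1},\qquad\varphi(2^ku')=\varphi(u')\prod_{i=0}^{k-1}\kappa_{m+2i}.$$
Thus the two parts of the series in Lemma \ref{inversion} sum to $(m-s)J_m(s)\varphi(u)$ and $J_{m-1}(s)\sum_{u'\nearrow u}\varphi(u')$. Both converge by Proposition \ref{J}. This proves \eqref{Phiu} for $s>0$.

Let $s\downarrow0$. Then $J_m(s)\uparrow J_m<\infty$, and $\beta^s\Pi_m^s(w)\uparrow1$ for all $(w,\beta)$ because $\sum_{g\in G(w)}1/g<\infty$. So \eqref{Phiu} also holds for $s=0$. For $u=\varnothing$ and $s=0$ it says that $\nu(\Omega\setminus\{P\})=1$.

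Finally, apply \eqref{Phiu} to the word $2u$. The sum of $\varphi$ over its lower neighbours is $\varphi(u)$. Together with \eqref{dim}, \eqref{clone} and \eqref{Jrec} this gives \eqref{Phi2u}.
\end{proof}

\begin{Oboz}
Let $\eta$ be the law of $w$ under $\nu$. For $A\subseteq\YF_m$ put $A^*:=\bigcup_{u\in A}[1u]$, and let $E_m:=(\YF_m)^*$.
\end{Oboz}

\begin{Lemma}\label{beta}
The law of $\beta$ under $\nu$ is $\lambda_\gamma$.
\end{Lemma}

\begin{proof}
Let $m\ge1$ and $s\in(0,1)$. An infinite word lies in exactly one of the sets $[u]$ with $u\in\YF_m$ and $[2u]$ with $u\in\YF_{m-1}$. In the second case it has no two in position $m+1$, so $\Pi_m^s=\Pi_{m+1}^s$ on it. Hence
$$\int\beta^s\Pi_m^s(w)\,d\nu=\sum_{u\in\YF_m}\Phi_s(u)+\sum_{u\in\YF_{m-1}}\Phi_s(2u).$$
By \eqref{dim} we have $\sum_{u\in\YF_m}d(u)\sum_{u'\nearrow u}\varphi(u')=m$. So by Proposition \ref{Phi} the right-hand side equals
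$$1+(m-s)J_m(s)-mJ_{m-1}(s)+m\big(J_{m-1}(s)-J_m(s)\big)=1-sJ_m(s).$$
Let $m\to\infty$. Then $\Pi_m^s(w)\to1$ for every $w\in\YF_\infty^+$, and Proposition \ref{J} gives
$$\int\beta^s\,d\nu=1-\frac s{\gamma+s}=\int\beta^s\,\lambda_\gamma(d\beta).$$
These are the Laplace transforms of $-\log\beta$ under the two measures. They agree on an interval, so the two laws coincide.
\end{proof}

The next lemma says that, behind a $1$ standing far to the left, the word $w$ is distributed according to $N_m$, whatever the value of $\beta$.

\begin{Lemma}\label{indep}
There is an infinite set $\mathcal M$ of integers greater than $n_0$ such that, as $m\to\infty$ in $\mathcal M$, we have $\eta(E_m)\to1$ and, for every $s\in[0,1)$,
$$\max_{A\subseteq\YF_m}\ \bigg|\int_{\{w\in A^*\}}\beta^s\,d\nu-N_m(A)\int\beta^s\,d\nu\bigg|\longrightarrow0.$$
\end{Lemma}

\begin{proof}
An infinite word $w$ lies outside $E_m$ only if $m$ or $m+1$ belongs to $G(w)$. For $w\in\YF_\infty^+$ the set $G(w)$ has density zero, since the sum of the reciprocals of its elements converges. By bounded convergence the Ces\`aro means of $\eta(E_m)$ tend to $1$. So we can choose $\mathcal M$ along which $\eta(E_m)\to1$.

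Let $u\in\YF_m$. Apply \eqref{Phiu} to the word $1u$ and substitute $\varphi(1u)=h(u)+p_m\varphi(u)$. This gives
\begin{equation}\label{split}
\Phi_s(1u)=a_mH_m\,N_m(u)+\xi_m\,M(u),
\end{equation}
where
$$a_m:=1+(m+1-s)J_{m+1}(s),\qquad\xi_m:=p_m+(m+1-s)p_mJ_{m+1}(s)-J_m(s).$$
We claim that $\xi_m\to0$. Indeed, $p_m\to0$ in all cases. If $\gamma<\infty$, then $(m+1-s)p_m\to1$, and $J_m(s)$ has a finite limit. If $\gamma=\infty$, then $(m+1-s)p_m\le1$ and $J_m(s)\to0$.

Sum \eqref{split} over $A$ and over $\YF_m$, and eliminate $a_mH_m$:
$$\bigg|\sum_{u\in A}\Phi_s(1u)-N_m(A)\sum_{u\in\YF_m}\Phi_s(1u)\bigg|=|\xi_m|\cdot|M(A)-N_m(A)|\le|\xi_m|.$$
The two sums are the integrals of $\beta^s\Pi_{m+1}^s(w)$ over $\{w\in A^*\}$ and over $\{w\in E_m\}$. Hence the maximum in the statement is at most
$$|\xi_m|+2\int\big(1-\Pi_{m+1}^s(w)\big)\,d\nu+\big(1-\eta(E_m)\big).$$
Each of the three terms tends to zero along $\mathcal M$.
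\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma=0$, then $\kappa_n=1/(n+1)$. By \eqref{dim} the function $\varphi_P$ satisfies \eqref{clone} with these coefficients, so $\varphi=\varphi_P$. From now on let $\gamma>0$. All limits below are taken along $\mathcal M$.

1) We know that $\nu(\{P\})=0$ and that $\beta$ has the law $\lambda_\gamma$. Fix $v\in\YF$ and apply Lemma \ref{indep} to $A=[v]\cap\YF_m$. For $m\ge|v|$ we have $A^*=[v]\cap E_m$. The case $s=0$ gives $N_m([v]\cap\YF_m)\to\eta([v])$. The general case then gives
$$\int_{\{w\in[v]\}}\beta^s\,d\nu=\eta([v])\int\beta^s\,\lambda_\gamma(d\beta),\qquad0\le s<1.$$
By uniqueness of the Laplace transform, $\nu([v]\times B)=\eta([v])\lambda_\gamma(B)$ for every Borel set $B\subseteq(0,1]$. Any two of the sets $[v]$ are nested or disjoint, and they generate the Borel $\sigma$-algebra. Hence $\nu=\eta\otimes\lambda_\gamma$.

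2) This is Proposition \ref{Phi} with $s=0$.

3) Fix $v\in\YF_n$ and apply Lemma \ref{indep} with $s=0$ to $A=\{1^{m-n}v\}$. The sets $A^*=[1^{m-n+1}v]$ decrease to the single word $1^\infty v$. So
$$\eta(\{1^\infty v\})=\lim N_m(1^{m-n}v).$$
For $v=\varnothing$ and for $v=2u$ the limit is read off from Proposition \ref{N}.
\end{proof}

\newpage

\section{Proof of Corollary \ref{c1}}

\begin{Col}[of Theorem \ref{main}]\label{c1}
Let $\varphi$ be a positive clone function other than $\varphi_P$. Then exactly one of the following holds.
\begin{enumerate}
\item $\gamma<\infty$. Then $\beta$ has the density $\gamma\beta^{\gamma-1}$, and $w$ almost surely has finitely many twos.
\item $\sum_n\kappa_n<\infty$. Then $\beta=1$, and $w$ almost surely has finitely many twos. The spectral measure consists of infinitely many atoms.
\item $\gamma=\infty$ and $\sum_n\kappa_n=\infty$. Then $\beta=1$, and $w$ almost surely has infinitely many twos. The spectral measure has no atoms.
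\end{enumerate}
In particular, $\varphi_P$ is the only extreme positive clone function.
\end{Col}

\begin{Prop}\label{sumb}
Let $\gamma>0$. Then $\sum b_n<\infty$ if and only if $\gamma<\infty$ or $\sum\kappa_n<\infty$.
\end{Prop}

\begin{proof}
By Proposition \ref{hrec}, the series $\sum\kappa_n$ and $\sum p_n$ converge or diverge together.

If $\gamma<\infty$, then $\sum b_n\le\gamma/\epsilon_{n_0}<\infty$. If $\sum p_n<\infty$, then for $m>n>n_0$ we get from \eqref{H}
$$\prod_{i=n}^{m-1}(1-b_i)=\frac{H_n}{H_m}\prod_{i=n+1}^m(1-p_i)\ge H_n\prod_{i>n}(1-p_i)>0.$$
So again $\sum b_n<\infty$.

Conversely, let $\gamma=\infty$ and $\sum b_n<\infty$. For $i>n_0$,
\begin{equation}\label{blow}
b_i=\frac{i\gamma_{i-1}}{i+\gamma_{i-1}}\Big(\frac1{\gamma_{i-1}}-\frac1{\gamma_i}\Big)\ge\frac{\min(i,\gamma_{i-1})}2\Big(\frac1{\gamma_{i-1}}-\frac1{\gamma_i}\Big).
\end{equation}
Summing over $i>n\ge n_0$ gives $\sum_{i>n}b_i\ge\min(n,\gamma_n)/(2\gamma_n)$. The left-hand side tends to zero, so $\gamma_n/n\to\infty$. Thus for large $i$ the minimum in \eqref{blow} equals $i$. For large $n$ we obtain
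$$2\sum_{i>n}b_i\ge\sum_{i>n}i\Big(\frac1{\gamma_{i-1}}-\frac1{\gamma_i}\Big)\ge\sum_{j\ge n}\sum_{i>j}\Big(\frac1{\gamma_{i-1}}-\frac1{\gamma_i}\Big)=\sum_{j\ge n}\frac1{\gamma_j}\ge\sum_{j\ge n}p_j.$$
Hence $\sum p_j<\infty$.
\end{proof}

\begin{Prop}\label{noatom}
Let $\gamma>0$. No word with infinitely many twos is an atom of $\eta$.
\end{Prop}

\begin{proof}
Suppose that $w\in\YF_\infty^+$ has infinitely many twos and $\eta(\{w\})=a>0$. Let $u_1,u_2,\ldots$ be the words with $w\in[2u_j]$, in order of increasing rank. Write $m_j=|u_j|$ and $u_{j+1}=1^{k_j}2u_j$.

Put $q_m:=(m+1)(J_m-J_{m+1})$. By Theorem \ref{main} this is the probability that $m+1\in G(w)$ under $\eta$, so $q_m\le1$. Also $q_{m_j}M(u_j)=\eta([2u_j])\ge a$. Hence
\begin{equation}\label{bothbig}
q_{m_j}\ge a,\qquad M(u_j)\ge a\qquad\text{for all }j.
\end{equation}
By Remark \ref{regen}, the ratio $t_j:=M(u_{j+1})/M(u_j)$ is the probability that $W_{m_{j+1}}$ begins with $1^{k_j}2$. So $t_j\le1$, and \eqref{bothbig} forces $t_j\to1$.

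Since $w\in\YF_\infty^+$, it contains infinitely many ones, so $k_j\ge1$ for infinitely many $j$. For such $j$ put $m=m_{j+1}$. Then $t_j$ is at most the probability that $W_m$ begins with $1$. Therefore
$$\frac{m-1}{m+\gamma_{m-1}}=(m-1)p_{m-1}\le(m-1)\kappa_{m-1}\le1-t_j\to0.$$
Thus $\gamma_m/m\to\infty$ along these $m$. By Proposition \ref{J},
$$q_m\le(m+1)J_m\le\frac{m+1}{\gamma_m-1}\to0,$$
which contradicts \eqref{bothbig}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Since $\varphi\ne\varphi_P$, we have $\gamma>0$. If $\gamma<\infty$, then $\sum\kappa_n\ge\sum_{n\ge1}p_n=\infty$. So the three cases are exclusive and exhaustive. The assertions about $\beta$ are part of Theorem \ref{main}.

Toss independent coins with success probabilities $b_1,b_2,\ldots$. By part 3 of Theorem \ref{main}, $\eta(\{1^\infty\})$ is the probability of no success. The total mass of the words $1^\infty2u$ with $|u|=n-1$ is the probability that the last success occurs at step $n$. By the Borel--Cantelli lemmas, the words with finitely many twos have total mass $1$ if $\sum b_n<\infty$, and total mass $0$ otherwise. By Proposition \ref{sumb}, the first alternative covers cases 1 and 2, and the second is case 3.

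In case 2 we have $\gamma=\infty$, so $b_n>0$ for infinitely many $n$. Also $\prod_{i>n}(1-b_i)>0$ for large $n$. Hence there are infinitely many atoms. In case 3 there are none, by Proposition \ref{noatom}. In no case is $\nu$ a point mass, so $\varphi$ is not extreme.
\end{proof}

\begin{Ex}
The shifted Plancherel specialization is $x_n=y_n=n+\sigma-1$, where $\sigma>1$. Here $\epsilon_0=\sigma-1$ and all other $\epsilon_n$ vanish. So all $b_n$ vanish, and
$$\varphi=(\sigma-1)\int_0^1\varphi_{(1^\infty,\beta)}\,\beta^{\sigma-2}\,d\beta.$$
As a check, the contraction formula \cite[(4.4)]{GK} gives $\varphi_{(1^\infty,\beta)}(2)=(1-\beta^2)/2$. Its integral is $1/(\sigma+1)=\kappa_1$, as it should be.
\end{Ex}

\begin{Ex}
The Charlier specialization is $x_n=n+\rho-1$, $y_n=\rho n$, where $0<\rho<1$. Here $\epsilon_0=0$ and $\epsilon_n=(1-\rho)/\rho$ for $n\ge1$. Since $n\kappa_n\to\rho$, we are in case 3. Dominated convergence in the series for $J_m$ gives $mJ_m\to\rho/(1-\rho)$. So the expected number of twos of $w$ in positions up to $n$ is
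$$\sum_{m=0}^{n-1}(m+1)(J_m-J_{m+1})=\sum_{m=0}^{n-1}J_m-nJ_n\sim\frac\rho{1-\rho}\log n.$$
\end{Ex}

\begin{Zam}
In \cite{PS} a specialization is written as $x_n=c_n(1+t_{n-1})$, $y_n=c_nc_{n+1}t_n$ with $t_0=0$. The decomposition is found there for the convergent type with $\prod(1+t_n)<\infty$. Since $\kappa_n\le t_n$, these specializations belong to case 2, with $\epsilon_0>0$.
\end{Zam}

\newpage

\section{Proof of Corollary \ref{c2}}

\begin{Oboz}
Let $(x,y)$ be a Fibonacci positive specialization. Let $T$ be the Jacobi matrix with diagonal entries $x_n$ and off-diagonal entries $\sqrt{y_n}$, acting on the space $\mathcal D$ of finitely supported vectors in $\ell^2(\mathbb N)$. Its orthogonal polynomials are the ones attached to $(x,y)$ in \cite{PS}.

We call $(x,y)$ \emph{determinate} if $T$ is essentially self-adjoint. Equivalently, the Hamburger moment problem has a unique solution. The orthogonality measure is then the spectral measure of the closure $\overline T$ at the cyclic vector $e_1$.
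\end{Oboz}

\begin{Col}[of Theorem \ref{param}]\label{c2}
\leavevmode
\begin{enumerate}
\item The orthogonality measure of a determinate Fibonacci positive specialization has no absolutely continuous part.
\item There is a determinate Fibonacci positive specialization whose orthogonality measure has no atoms and has support $[0,\infty)$.
\end{enumerate}
\end{Col}

We use two known results. The Kato--Rosenblum theorem \cite[Chapter X]{Kato} says that self-adjoint operators that differ by a trace class operator have unitarily equivalent absolutely continuous parts. The second result is the following.

\begin{theorem}[del Rio, Makarov, Simon \cite{DMS}]\label{dms}
Let $S$ be a self-adjoint operator with a cyclic unit vector $e$ and without absolutely continuous spectrum. Suppose that its spectrum contains $[a,b]$. Then for a dense $G_\delta$ set of real $\theta$, the operator $S+\theta\langle\,\cdot\,,e\rangle e$ has purely singular continuous spectrum on $(a,b)$.
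\end{theorem}

\begin{proof}[Proof of Corollary \ref{c2}]
By Proposition \ref{rec}, the leading principal minors of $T$ are the positive numbers $x_1\cdots x_n\,\varphi(1^n)$. So $T\ge0$ on $\mathcal D$. By Theorem \ref{param} and Proposition \ref{hrec}, $\kappa_n\le1/n$.

1) Let $Y$ be the diagonal operator with entries $(1+x_n)^{-1/2}$. On $\mathcal D$ we have $Y(T+1)Y=1+K$, where $K$ is a Jacobi matrix with zero diagonal and with off-diagonal entries $k_n\le\sqrt{\kappa_n}$. Since $k_n\to0$, the operator $K$ is compact. Also $1+K\ge Y^2$, so $1+K$ is injective and hence has a bounded inverse.

The operator $R:=Y(1+K)^{-1}Y$ satisfies $R(T+1)f=f$ for $f\in\mathcal D$. The space $(T+1)\mathcal D$ is dense by essential self-adjointness. Hence $R=(\overline T+1)^{-1}$.

Choose $n_1<n_2<\ldots$ with $\sum_jk_{n_j}<\infty$, and obtain $K'$ from $K$ by replacing the entries $k_{n_j}$ by zeros. Then $1+K'$ is a block diagonal part of the positive invertible operator $1+K$, so it is invertible. The operator $R':=Y(1+K')^{-1}Y$ is a direct sum of finite matrices. Since $K-K'$ is of trace class, so is $R-R'$. By the Kato--Rosenblum theorem $R$ has no absolutely continuous spectrum, and the same is true of $\overline T$.

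2) For $\theta\in[0,1]$ take $\epsilon_0=\theta$, $\epsilon_1=1-\theta$ and $\epsilon_n=0$ for $n\ge2$. Then
$$\kappa_1=\frac2{3(1+\theta)},\qquad\kappa_n=\frac1{n+2}\quad(n\ge2).$$
Fix numbers $0<x_n\le\log n$, $n\ge2$, such that every point of $[0,\infty)$ is a limit point of the sequence $(x_n)$. Put $x_1=1+\theta$ and $y_n=\kappa_nx_nx_{n+1}$. By Theorem \ref{param} this specialization is Fibonacci positive. The $y_n$ do not depend on $\theta$, so its Jacobi matrix is
$$T_\theta=T_0+\theta\langle\,\cdot\,,e_1\rangle e_1.$$
Since $y_n\to0$, the matrix $T_\theta$ is a compact perturbation of the diagonal matrix with entries $x_n$. It is therefore essentially self-adjoint, with essential spectrum $[0,\infty)$. As it is nonnegative, its spectrum is exactly $[0,\infty)$.

By part 1, Theorem \ref{dms} applies to $\overline T_0$ and to each interval $[0,L]$, $L\in\mathbb N$. By the Baire theorem there is $\theta\in(0,1)$ for which $\overline T_\theta$ has no eigenvalues in $(0,\infty)$. Zero is not an eigenvalue either. Indeed, $\overline T_\theta f=0$ gives $\langle\overline T_0f,f\rangle+\theta|f_1|^2=0$. So $f_1=0$, and the three-term recurrence gives $f=0$.

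Thus the spectral measure at the cyclic vector $e_1$ has no atoms, and its support is $[0,\infty)$.
\end{proof}

\newpage

\section{Acknowledgments}

The paper borrows the following ideas.
\begin{itemize}
\item The two families of words in Lemma \ref{defect} correspond to the two ways of losing a suffix found by Bochkov and Evtushevsky \cite[Lemma 1]{BE1}.
\item Lemma \ref{cont} is a version, for a real exponent, of \cite[Proposition 8.6]{GK}.
\item The questions, the examples and the first classification of positive specializations are due to Petrov and Scott \cite{PS}. The summation of multiplicative weights in Lemma \ref{inversion} is close in spirit to their clone Cauchy identities.
\item The smallest admissible sequence in the proof of Theorem \ref{param} corresponds to Wall's maximal parameter sequence of a chain sequence; see \cite[Chapter III]{Ch}.
\item Cutting a Jacobi matrix into finite blocks, as in Corollary \ref{c2}, is the method of Simon and Spencer \cite{SS}.
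\end{itemize}

\begin{thebibliography}{99}

\bibitem{BE1} I. A. Bochkov, V. Yu. Evtushevsky, \emph{Ergodicity of the Martin boundary of the Young--Fibonacci graph. I}, arXiv:2012.07447.

\bibitem{BE} I. Bochkov, V. Evtushevsky, \emph{Ergodicity of the Martin boundary of the Young--Fibonacci graph}, Funct. Anal. Appl. \textbf{60}:3 (2026), 209--227.

\bibitem{Ch} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{DMS} R. del Rio, N. Makarov, B. Simon, \emph{Operators with singular continuous spectrum: II. Rank one operators}, Comm. Math. Phys. \textbf{165} (1994), 59--67.

\bibitem{E2} V. Yu. Evtushevsky, \emph{Ergodicity of the Martin boundary of the Young--Fibonacci graph. II}, arXiv:2012.08107.

\bibitem{Fo} S. V. Fomin, \emph{Generalized Robinson--Schensted--Knuth correspondence}, J. Soviet Math. \textbf{41} (1988), 979--991.

\bibitem{GnK} A. Gnedin, S. Kerov, \emph{The Plancherel measure of the Young--Fibonacci graph}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 433--446.

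\bibitem{GK} F. M. Goodman, S. V. Kerov, \emph{The Martin boundary of the Young--Fibonacci lattice}, J. Algebraic Combin. \textbf{11} (2000), 17--48; arXiv:math/9712266.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KOV} S. Kerov, G. Olshanski, A. Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642.

\bibitem{Ok} S. Okada, \emph{Algebras associated to the Young--Fibonacci lattice}, Trans. Amer. Math. Soc. \textbf{346} (1994), 549--568.

\bibitem{PS} L. Petrov, J. Scott, \emph{Random Fibonacci words via clone Schur functions}, arXiv:2412.21126.

\bibitem{SS} B. Simon, T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989), 113--125.

\bibitem{St} R. P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

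\bibitem{Ver} A. M. Vershik, \emph{Asymptotic theory of path spaces of graded graphs and its applications}, Jpn. J. Math. \textbf{11} (2016), 151--218.

\end{thebibliography}

\end{document}
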